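# Stability of breathers for coupled nonlinear Schrödinger equations under incoherent perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that breathers and multi-solitons of the $n$-component coupled nonlinear Schrödinger (CNLS) equations are nonlinearly stable under perturbations of arbitrarily large total mass, provided the mass is spread over enough components. The constants do not depend on $n$. We determine all unitarily invariant norms in which such stability holds: they are exactly the norms that dominate the Matsaev norm $(\sum_j s_j^2/j)^{1/2}$ of the singular values. In every other such norm, arbitrarily small perturbations destroy the multi-soliton in arbitrarily short time. In particular, the critical mass per mode is of order $1/\ln n$. As a consequence, the $H^2$ orbital stability of breathers due to Ling, Pelinovsky and Su is extended to every $H^k$, $k\ge0$, with a linear bound and half as many modulation parameters.

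## 1. Introduction

This work concerns the nonlinear stability of breathers, and of multi-solitons in general, in the CNLS equations with $n$ components (the Manakov system [13]):

$$
iu_t+\tfrac12u_{xx}+|u|^2u=0,\qquad u=(u_1,\dots,u_n),\quad (x,t)\in\mathbb R^2. \tag{1.1}
$$

Two components model the polarizations of light in a fiber. Large $n$ models partially coherent light, in which the $u_j$ are mutually incoherent modes [1].

Every datum in $L^2(\mathbb R,\mathbb C^n)$ generates a unique global solution in $C_tL^2\cap L^4_{t,\rm loc}L^\infty$. The solution depends continuously on the datum in these norms, and $H^k$ and Schwartz regularity persist. For each fixed $n$, the scalar proofs [2, 19] apply without change. We denote the flow by $S(t)$.

We use the integrability of (1.1) through the scalar Lax operator

$$
\mathcal K_u\psi=\psi_x+u\int_{-\infty}^xu^\dagger\psi\,dy, \tag{1.2}
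$$

which is known from the constrained KP hierarchy [9, 15]. Here $u$ is a row vector and $\dagger$ is the conjugate transpose.

The flow conserves the Gram matrix $\int u^\dagger u\,dx$. Its eigenvalues $s_1(u)^2\ge s_2(u)^2\ge\cdots$ are the masses of the individual modes, and their sum is the total mass.

### 1.1. Review of stability results for CNLS equations

For $n=2$, Ling, Pelinovsky and Su [11] proved that breathers are orbitally stable in $H^2$. Their proof combines a Lyapunov functional with squared eigenfunctions, and their orbit has eight real parameters. Ling and Su [12] extended the method to $N$-solitons in $H^N$, with $4N$ real parameters. Huang, Ling and Su [7] obtained asymptotic stability under perturbations that are small in the weighted space $H^{1,1}$.

For the scalar equation, lower regularity was reached by Bäcklund and Darboux transformations. Mizumachi and Pelinovsky [16] treated one soliton in $L^2$, and Contreras and Pelinovsky [3] treated multi-solitons with weighted $L^2$ data. Koch and Tataru [8] treated all multi-solitons in $H^s$, $s>-1/2$.

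In the results just cited for CNLS equations, the perturbation has small total mass. This assumption is restrictive when $n$ is large, since weak noise in each of $n$ modes has mass proportional to $n$. For the Cauchy problem of many-component systems it is customary to measure data in Schatten norms instead [6, 10]. To our knowledge, the stability of solitons in such norms has not been studied.

### 1.2. Main results

Fix distinct numbers $\mu_1,\dots,\mu_N$ with $\operatorname{Re}\mu_j>0$. Let $X$ be a $(1+n)\times N$ matrix with nonzero columns $X_j$. Denote its first row by $\phi$ and its remaining $n\times N$ block by $\beta$, and set

$$
F_\mu(X)=\phi Z^{-1}\beta^\dagger,\qquad Z_{jk}=\frac{X_j^\dagger X_k}{\mu_j+\bar\mu_k}. \tag{1.3}
$$

The value $F_\mu(X)$ does not change when the columns of $X$ are multiplied by nonzero scalars.

**Definition 1.** Let $c$ be an $N\times n$ matrix whose rows $c_j$ are unit vectors (the polarizations). For $\eta\in(\mathbb C\setminus\{0\})^N$, the $N$-soliton profile is

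$$
q_\eta(x)=F_\mu(X(x)),\qquad X_j(x)=\begin{pmatrix}\eta_je^{-\bar\mu_jx}\\ c_j^\dagger\end{pmatrix}. \tag{1.4}
$$

The set of these profiles, with $\mu$ and $c$ fixed, is the orbit $\mathcal O=\mathcal O(\mu,c)$.

Formula (1.4) is the $N$-fold Darboux transform of zero [11, Proposition 1], with spectral parameters $\lambda_j=i\mu_j/2$ and scattering vectors $c_j^T/\bar\eta_j$. The profiles are Schwartz functions, and the flow acts on them by $\eta_j\mapsto\eta_je^{i\bar\mu_j^2t/2}$. The breathers of [11] correspond to $n=N=2$ and $\operatorname{Im}\mu_1=\operatorname{Im}\mu_2$.

A *symmetric norm* is a norm $\Phi$ on finitely supported real sequences that is invariant under permutations and sign changes, with $\Phi(1,0,\dots)=1$. We put $\|v\|_\Phi=\Phi(s_1(v),s_2(v),\dots)$. These are the norms that are invariant under unitary maps of both $L^2(\mathbb R)$ and $\mathbb C^n$. Examples are the Schatten norms $(\sum_j s_j^p)^{1/p}$, which include the $L^2$ norm at $p=2$, and

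$$
\|v\|_{\rm op}=s_1(v),\qquad \|v\|_\omega=\Big(\sum_j\frac{s_j(v)^2}{j}\Big)^{1/2}.
$$

We call $\|\cdot\|_\omega$ the Matsaev norm, after [14]. It satisfies

$$
\|v\|_{\rm op}\le\|v\|_\omega\le\min\big\{\|v\|_{L^2},\ \sqrt{1+\ln n}\,\|v\|_{\rm op}\big\}. \tag{1.5}
$$

**Theorem 1.** *There are $\delta,C>0$, depending only on $\mu$, with the following property. Let $n$ and $c$ be arbitrary, let $q\in\mathcal O(\mu,c)$, and let $v\in L^2(\mathbb R,\mathbb C^n)$ satisfy $\|v\|_\omega\le\delta$. Put $u(t)=S(t)(q+v)$. Then for every $t\in\mathbb R$ there is $\tilde q(t)\in\mathcal O(\mu,c)$ such that*

$$
\|u(t)-\tilde q(t)\|_\Phi\le\|v\|_\Phi+C\big(\|v\|_{\rm op}+\|v\|_\omega^2\big) \tag{1.6}
$$

*for all symmetric norms $\Phi$.*

The next theorem shows that the Matsaev norm cannot be weakened. Functions with fewer components are always extended by zero. Let $\mathcal M_N$ be the set of all multi-soliton profiles of order at most $N$, with arbitrary parameters $\mu,c,\eta$.

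**Theorem 2.** *Let $\Phi$ be a symmetric norm with $\sup_v\|v\|_\omega/\|v\|_\Phi=\infty$, the supremum being taken over all $n$. Let $q$ be any $N$-soliton profile. Then there are Schwartz functions $v^{(k)}$, with values in $\mathbb C^{n_k}$, such that $\|v^{(k)}\|_\Phi\to0$ and, for every $t>0$,*

$$
\liminf_{k\to\infty}\ \inf_{\tilde q\in\mathcal M_N}\big\|S(t)(q,v^{(k)})-\tilde q\big\|_{\rm op}\ \ge\ \frac{\|q\|_{L^2}}{70N^{3/2}}. \tag{1.7}
$$

*For the operator norm one can take $n_k=k$ and $\|v^{(k)}\|_{\rm op}\le C(\ln k)^{-1/2}$.*

We say that $q$ is *uniformly stable in $\Phi$* if for every $\varepsilon>0$ there is $\delta>0$, independent of the number of added components, such that $\|u(0)-q\|_\Phi<\delta$ implies $\operatorname{dist}_\Phi(u(t),\mathcal O)<\varepsilon$ for all $t$. Since $\|\cdot\|_{\rm op}\le\|\cdot\|_\Phi$, Theorems 1 and 2 give the following criterion.

**Corollary 1.** *A multi-soliton is uniformly stable in $\Phi$ if and only if $\|\cdot\|_\omega\le C_\Phi\|\cdot\|_\Phi$ for some constant $C_\Phi$ independent of $n$. In that case the distance to $\mathcal O$ is bounded by a constant times the initial distance.*

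**Remark 1.** By Hölder's inequality, the criterion holds for every Schatten norm with $1\le p<\infty$. It fails for $p=\infty$. By (1.5), a multi-soliton survives every perturbation with mass at most $\delta^2/(1+\ln n)$ per mode, although the total mass can then be as large as $\delta^2n/(1+\ln n)$. By Theorem 2, a mass $C/\ln n$ per mode can destroy it.

Our last result returns to Sobolev norms.

**Theorem 3.** *For every integer $k\ge0$ there are $\delta_k,C_k>0$, depending only on $\mu$ and $k$, such that $\|v\|_{H^k}\le\delta_k$ in Theorem 1 implies*

$$
\|u(t)-\tilde q(t)\|_{H^k}\le C_k\|v\|_{H^k},\qquad t\in\mathbb R.
$$

**Remark 2.** The case $n=N=k=2$ contains the orbital stability statement of [11, Theorem 2]. The case $n=2$, $k=N$ contains that of [12] for CNLS equations. Here the polarizations are frozen, so only $2N$ real parameters are modulated. For the breather parameters with $c_1=(1,0)$ and $c_2=(0,1)$, the orbit consists of non-degenerate vector solitons only. These solitons are therefore stable within their own family, including in the energy space.

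**Remark 3.** We do not treat repeated spectral parameters, and we assert nothing about the time dependence of the modulation parameters. The theorems of [11, 12] also list a uniform bound on the time derivatives of the scattering vectors. A bound in that form cannot hold for all $t$: a small Galilean boost displaces the breather linearly in time, which makes these vectors grow exponentially in one time direction.

### 1.3. Main steps of the proof

The operator $\mathcal K_{u(t)}$ evolves by conjugation with a unitary group of propagators, and the same propagators transport $u$ itself. Hence the orthogonal splitting of $u$ along the eigenfunctions of $\mathcal K_u$ is preserved, together with all singular values of both parts. Unitary Lax equivalence is used in a similar way for the Calogero–Moser derivative NLS equation in [4].

The integral term of (1.2) is a triangular truncation, so it is controlled by the Matsaev norm. This allows us to discard the part of $u$ that is orthogonal to the eigenfunctions, however large its mass. The remaining part has rank at most $N$. We compare it with the orbit by removing the solitons with a Darboux transformation, following the strategy of [3, 8, 16].

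For Theorem 2, we send many weak and fast modes through the soliton. A mode of mass $s_j^2$ and velocity proportional to $j$ leaves behind a phase of size $s_j^2/j$. These phases add up to a prescribed chirp, which destroys the soliton.

### 1.4. Notations

The symbol $|\cdot|$ denotes the Euclidean norm of a vector or matrix, and $\|\cdot\|$ denotes the corresponding $L^2$ norm. We write $\langle f,g\rangle=\int f^\dagger g\,dx$, which is a matrix in general. Operators on $L^2(\mathbb R)$ act on each component of a row vector, and their norm is denoted by $\|\cdot\|_{\rm op}$.

A row function $v$ is identified with the operator $e\mapsto ve$ from $\mathbb C^n$ to $L^2(\mathbb R)$, whose singular values are the $s_j(v)$. We use the standard inequalities [17]

$$
\|AvB\|_\Phi\le\|A\|_{\rm op}\|v\|_\Phi\|B\|_{\rm op},\qquad \|v\|_{\rm op}\le\|v\|_\Phi\le(\operatorname{rank}v)\,\|v\|_{\rm op}. \tag{1.8}
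$$

In Sections 2–4, constants do not depend on $n$, $c$, $\eta$ or $t$.

### 1.5. Main contributions

- Multi-solitons are shown to be stable, uniformly in the number of components, with no smallness assumption on the total mass of the perturbation.
- The class of symmetric norms in which this holds is determined exactly, and the mechanism of instability outside this class is identified.

For fixed $n$ all symmetric norms are equivalent, and Theorem 1 then amounts to $L^2$ stability. The main new content is the sharp dependence on how the mass is distributed among the modes.

### 1.6. Outline

Section 2 studies the Lax operator. Section 3 estimates the distance to the orbit by a Darboux transformation. Theorems 1 and 3 are proved in Section 4, and Theorem 2 is proved in Section 5.

## 2. The Lax operator and multi-solitons

### 2.1. Triangular truncation

For row functions $f,g\in L^2$, define

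$$
T(f,g)\psi=f\int_{-\infty}^xg^\dagger\psi\,dy,\qquad T(u)=T(u,u).
$$

Then $\mathcal K_u=\partial_x+T(u)$ is a closed operator with domain $H^1(\mathbb R)$. Since $T(u)+T(u)^\dagger=u\langle u,\cdot\rangle$,

$$
\mathcal K_u-\tfrac12u\langle u,\cdot\rangle\quad\text{is skew-adjoint.} \tag{2.1}
$$

Part (b) of the following lemma is a case of Matsaev's theorem [5, 14]. We include the classical dyadic proof.

**Lemma 1.** *The following bounds hold.*

*(a) $\|T(f,g)\|_{\rm op}\le\|f\|\,\|g\|$.*

*(b) $\|T(v)\|_{\rm op}\le4\|v\|_\omega^2$.*

*(c) If $\operatorname{rank}q\le N$, then $\|\mathcal K_{q+v}-\mathcal K_q\|_{\rm op}\le2\sqrt N\|q\|\,\|v\|_{\rm op}+4\|v\|_\omega^2$.*

*Proof.* Part (a) is the Hilbert–Schmidt bound.

For (b), first let $e=(e_1,\dots,e_m)$ be orthonormal, and let $P$ be the orthogonal projection onto its span. Let $l$ be the least integer with $2^l\ge m$. Bisect the line $l$ times into intervals of equal measure with respect to $|e|^2dx$. If $I_-$ and $I_+$ denote the left and right halves of an interval $I$, then

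$$
T(e)=\sum_{i=0}^{l-1}\ \sum_{I\text{ of generation }i}1_{I_+}P1_{I_-}\ +\sum_{I\text{ of generation }l}T(1_Ie).
$$

Each of the $l+1$ sums over $I$ is an orthogonal direct sum of contractions. For the last sum this follows from (a), since $\|1_Ie\|^2=m2^{-l}\le1$. Hence

$$
\|T(e)\|_{\rm op}\le2+\log_2m\le4\sum_{j\le m}\frac1j .
$$

For general $v$, the singular value decomposition gives $T(v)=\sum_m(s_m^2-s_{m+1}^2)\,T((e_1,\dots,e_m))$ with orthonormal $e_j$. Summation by parts proves (b).

For (c), write $q=q\pi$, where $\pi$ is an orthogonal projection in $\mathbb C^n$ of rank at most $N$. Then $T(q,v)=T(q,v\pi)$, $T(v,q)=T(v\pi,q)$ and $\|v\pi\|\le\sqrt N\|v\|_{\rm op}$. Now apply (a) and (b). ∎

### 2.2. Unitary evolution

Let $u$ be an $L^2$ solution of (1.1) with $u(0)=u_0$. The real potential $|u|^2$ belongs to $L^1_{t,\rm loc}L^\infty$. Hence the linear equation

$$
\mathcal Sf:=if_t+\tfrac12f_{xx}+|u|^2f=0 \tag{2.2}
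$$

has a unitary propagator $U(t)$ from time $0$ to time $t$.

**Proposition 1.** *For every $t\in\mathbb R$,*

$$
u(t)=U(t)u_0,\qquad \mathcal K_{u(t)}=U(t)\,\mathcal K_{u_0}\,U(t)^{-1}.
$$

*Proof.* The first identity holds because each component of $u$ solves (2.2).

For the second, assume first that $u$ is a Schwartz solution. Let $f$ be a Schwartz solution of (2.2), and put $B=\int_{-\infty}^xu^\dagger f\,dy$. Then $B_t=\frac i2(u^\dagger f_x-u_x^\dagger f)$, so that

$$
\mathcal S(uB)=iuB_t+u_xB_x+\tfrac12uB_{xx}=(|u|^2)_xf,\qquad \mathcal S(f_x)=-(|u|^2)_xf.
$$

Thus $\mathcal K_uf$ also solves (2.2). Schwartz functions form a core, so $U(t)$ intertwines the resolvents of $\mathcal K_{u_0}$ and $\mathcal K_{u(t)}$ at large real points.

A general solution is a limit of Schwartz solutions in $C_tL^2\cap L^4_tL^\infty$ on bounded time intervals. The propagators converge in operator norm by Duhamel's formula and Gronwall's inequality. The resolvents converge in operator norm by Lemma 1(a). Hence the intertwining relation passes to the limit. ∎

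### 2.3. The spectrum at a multi-soliton

The matrix $\big(1/(\mu_j+\bar\mu_k)\big)$ is the Gram matrix of the functions $e^{-\bar\mu_js}$ in $L^2(0,\infty)$, so it is positive definite. By the Schur product theorem, the matrix $Z$ in (1.3) satisfies

$$
\kappa\operatorname{diag}(|X_j|^2)\le Z\le\kappa^{-1}\operatorname{diag}(|X_j|^2) \tag{2.3}
$$

for some $\kappa=\kappa(\mu)>0$. The constant $\kappa$ can be chosen locally uniformly in $\mu$.

Fix disjoint closed discs $\mathbb D_j$ of equal radius, centered at $\mu_j$ and contained in $\{\operatorname{Re}z>0\}$.

**Definition 2.** We say that $u\in L^2$ has *discrete data* $(\tilde\mu,\Psi,\tilde c)$ *with bound* $L$ if the following hold.

1. The resolvent of $\mathcal K_u$ exists and has norm at most $L$ on each circle $\partial\mathbb D_j$.
2. The Riesz projection $\Pi_j(u)$ for $\mathbb D_j$ has rank one. Its range is spanned by an eigenfunction $\psi_j$ with eigenvalue $\tilde\mu_j$.
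3. With $\Psi=(\psi_1,\dots,\psi_N)$ and $\Gamma=\langle\Psi,\Psi\rangle$, we have $\|\Gamma^{\pm1}\|_{\rm op}\le L$ and $\|u\|_{\rm op}\le L$.
4. $\tilde c=\Gamma^{-1}\langle\Psi,u\rangle$.

In this case

$$
u=\Psi\tilde c+r,\qquad\langle\Psi,r\rangle=0. \tag{2.4}
$$

**Proposition 2.** *Every $q\in\mathcal O(\mu,c)$ has discrete data $(\mu,\Psi,c)$ with a bound $L=L(\mu)$. Moreover,*

$$
q=\Psi c,\qquad \|q\|^2=2\sum_j\operatorname{Re}\mu_j. \tag{2.5}
$$

*Proof.* Let $M=\operatorname{diag}(\mu_j)$ and $\Psi=\phi Z^{-1}$. Since $\beta=c^\dagger$, we have $q=\Psi c$. From (1.3) and (1.4),

$$
\phi_x=-\phi M^\dagger,\qquad Z_x=-\phi^\dagger\phi,\qquad MZ+ZM^\dagger=\phi^\dagger\phi+\beta^\dagger\beta.
$$

Hence $(Z^{-1})_x=\Psi^\dagger\Psi$. By (2.3), $Z^{-1}\to0$ as $x\to-\infty$, and $\Gamma=Z(+\infty)^{-1}$ satisfies $\kappa\le\Gamma\le\kappa^{-1}$. It follows that $\int_{-\infty}^xq^\dagger\Psi\,dy=\beta Z^{-1}$. Also

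$$
\Psi_x=-\phi M^\dagger Z^{-1}+\Psi(MZ+ZM^\dagger-\beta^\dagger\beta)Z^{-1}=\Psi M-q\beta Z^{-1}.
$$

Thus $\Psi\in H^1$ and $\mathcal K_q\Psi=\Psi M$. The identity $cc^\dagger=M\Gamma^{-1}+\Gamma^{-1}M^\dagger$ gives $\|q\|^2=\operatorname{tr}(\Gamma cc^\dagger)=2\sum_j\operatorname{Re}\mu_j$.

Let $V$ be the span of the $\psi_j$. The operator $q\langle q,\cdot\rangle$ maps into $V$ and vanishes on $V^\perp$. So the finite-dimensional space $V$ is invariant under the skew-adjoint operator (2.1), and therefore reduces it. Consequently $\mathcal K_q$ is the orthogonal sum of its restriction to $V$ and a skew-adjoint operator on $V^\perp$. The restriction to $V$ is similar to $M$, with condition number at most $\kappa^{-1}$. Properties 1 and 2 of Definition 2 follow. ∎

**Lemma 2.** *For every $L$ there are $\epsilon_0,C>0$, depending only on $L$ and $\mu$, with the following property. Suppose that $u$ has discrete data $(\tilde\mu,\Psi,\tilde c)$ with bound $L$, and that*

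$$
\|\mathcal K_{u'}-\mathcal K_u\|_{\rm op}+\|u'-u\|_{\rm op}\le\epsilon\le\epsilon_0.
$$

*Then $u'$ has discrete data $(\mu',\Psi',c')$ with bound $2L$, and*

$$
\|\Pi_j(u')-\Pi_j(u)\|_{\rm op}+|\mu'-\tilde\mu|+\|\Psi'-\Psi\|+|c'-\tilde c|\le C\epsilon.
$$

*Proof.* Let $R(z)=(z-\mathcal K_u)^{-1}$ and $R'(z)=(z-\mathcal K_{u'})^{-1}$. On the circles, the Neumann series gives $\|R'\|_{\rm op}\le2L$ and $\|R'-R\|_{\rm op}\le2L^2\epsilon$. Hence the Riesz projections differ by $O(\epsilon)$, and $\Pi_j(u')$ has rank one.

Put $\psi_j'=\Pi_j(u')\psi_j$. Then $\|\Psi'-\Psi\|\le C\epsilon$, and

$$
(\mu_j'-\tilde\mu_j)\psi_j'=\frac1{2\pi i}\oint_{\partial\mathbb D_j}(z-\tilde\mu_j)\big(R'(z)-R(z)\big)\psi_j\,dz=O(\epsilon).
$$

The bounds for $\Gamma'$ and $c'$ follow from their definitions and from $|\langle f,u\rangle|\le\|f\|\,\|u\|_{\rm op}$. ∎

## 3. Darboux transformation near multi-solitons

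In this section $u\in L^2$ has discrete data $(\tilde\mu,\Psi,\tilde c)$, and $r$ is defined by (2.4).

### 3.1. Removing the solitons

**Lemma 3.** *We can write $u=w+F_{\tilde\mu}(X)$, where $\|w\|=\|r\|$ and the columns $X_j=(\phi_j;\beta_j)$ solve*

$$
\phi_{j,x}=-\bar{\tilde\mu}_j\phi_j-w\beta_j,\qquad \beta_{j,x}=w^\dagger\phi_j. \tag{3.1}
$$

*Moreover, $|X_j|\to\infty$ as $x\to-\infty$, and $X_j\to(0;\tilde c_j^\dagger)$ as $x\to+\infty$.*

*Proof.* Let $M=\operatorname{diag}(\tilde\mu_j)$ and

$$
B=\int_{-\infty}^xu^\dagger\Psi\,dy,\qquad G=\int_{-\infty}^x\Psi^\dagger\Psi\,dy.
$$

The eigenvalue equations read

$$
\Psi_x=\Psi M-uB,\qquad B_x=u^\dagger\Psi. \tag{3.2}
$$

Differentiating both sides and comparing them at $-\infty$, we obtain

$$
\Psi^\dagger\Psi+B^\dagger B=M^\dagger G+GM. \tag{3.3}
$$

We claim that $G(x)$ is positive definite for every $x$. Suppose that $\Psi\xi$ vanishes on a left half-line. The operator $\mathcal K_u$ preserves this property. Applying $\prod_{k\ne j}(\mathcal K_u-\tilde\mu_k)$ shows that $\xi_j\psi_j$ vanishes on the same half-line. Uniqueness for the linear system (3.2) then forces $\xi_j=0$, which proves the claim.

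Define

$$
Z=G^{-1},\qquad\phi=\Psi Z,\qquad\beta=BZ,\qquad w=u-\phi B^\dagger.
$$

Then $Z_x=-\phi^\dagger\phi$, and (3.3) becomes $\phi^\dagger\phi+\beta^\dagger\beta=MZ+ZM^\dagger$. Hence $Z$ is the matrix in (1.3) for $\tilde\mu$, and $\phi B^\dagger=\Psi\beta^\dagger=F_{\tilde\mu}(X)$. Furthermore,

$$
\phi_x=\Psi MZ-u\beta-\Psi(MZ+ZM^\dagger-\beta^\dagger\beta)=-\phi M^\dagger-w\beta,
$$

$$
\beta_x=u^\dagger\phi-B\phi^\dagger\phi=w^\dagger\phi.
$$

This is (3.1). The limits of $X_j$ follow from $G(-\infty)=0$, $G(+\infty)=\Gamma$ and $|X_j|^2=2\operatorname{Re}\tilde\mu_j\,Z_{jj}$.

Finally, $(BZB^\dagger)_x=u^\dagger u-w^\dagger w$. The trace of $BZB^\dagger$ is the squared norm of the orthogonal projection of $u$ onto the span of the $\psi_j$ in $L^2(-\infty,x)$. It tends to $0$ as $x\to-\infty$ and to $\|\Psi\tilde c\|^2$ as $x\to+\infty$. Therefore $\|w\|^2=\|u\|^2-\|\Psi\tilde c\|^2=\|r\|^2$. ∎

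### 3.2. Distance to the orbit

**Proposition 3.** *There are $\epsilon_0,C>0$, depending only on $\mu$, such that*

$$
|\tilde\mu-\mu|+|\tilde c-c|+\|r\|\le\epsilon\le\epsilon_0
$$

*implies $\|u-\tilde q\|\le C\epsilon$ for some $\tilde q\in\mathcal O(\mu,c)$.*

*Proof.* Let $w$ and $X$ be given by Lemma 3, so that $\|w\|\le\epsilon$. By (3.1),

$$
(|X_j|^2)_x=-2\operatorname{Re}\tilde\mu_j\,|\phi_j|^2.
$$

Choose $x_j$ with $|X_j(x_j)|^2=|\tilde c_j|^2+1$. Then $\int_{x_j}^\infty|\phi_j|^2dx=(2\operatorname{Re}\tilde\mu_j)^{-1}$, and the second equation in (3.1) gives

$$
|\beta_j(x)-c_j^\dagger|\le C\epsilon\qquad\text{for }x\ge x_j. \tag{3.4}
$$

In particular, $\alpha_j=\phi_j(x_j)$ satisfies $|\alpha_j|=1+O(\epsilon)$. Let $\tilde q=F_\mu(X^0)\in\mathcal O(\mu,c)$, where

$$
X_j^0=\big(\alpha_je^{-\bar\mu_j(x-x_j)};\ c_j^\dagger\big).
$$

We compare $X_j$ with $X_j^0$ separately on the two sides of $x_j$.

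For $x\ge x_j$, put $y_j=\phi_j$ and $y_j^0=\alpha_je^{-\bar\mu_j(x-x_j)}$. Both have modulus at most $2$, and

$$
y_j(x)=\alpha_je^{-\bar{\tilde\mu}_j(x-x_j)}-\int_{x_j}^xe^{-\bar{\tilde\mu}_j(x-s)}w\beta_j\,ds. \tag{3.5}
$$

For $x<x_j$, put $y_j=\beta_j/\phi_j$ and $y_j^0=\alpha_j^{-1}e^{\bar\mu_j(x-x_j)}c_j^\dagger$. As long as $\phi_j\ne0$, system (3.1) gives a Riccati equation for $y_j$, whose integral form is

$$
y_j(x)=e^{\bar{\tilde\mu}_j(x-x_j)}\frac{\beta_j(x_j)}{\alpha_j}-\int_x^{x_j}e^{\bar{\tilde\mu}_j(x-s)}\big(w^\dagger+(wy_j)y_j\big)\,ds. \tag{3.6}
$$

The first term has norm at most $1+C\epsilon$. While $|y_j|\le2$, the integral has norm at most $C\epsilon$ by the Cauchy–Schwarz inequality. Since $X_j\ne0$, a continuity argument shows that $\phi_j\ne0$ and $|y_j|\le2$ on all of $(-\infty,x_j)$.

Young's inequality in (3.5) and (3.6), together with (3.4) and $|\tilde\mu-\mu|\le\epsilon$, now yields

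$$
\|y_j-y_j^0\|\le C\epsilon,\qquad\|y_j^0\|\le C. \tag{3.7}
$$

Fix $x$, and let $J=\{j:x<x_j\}$. After rescaling the columns, we have $X_j=(1;y_j)$ for $j\in J$ and $X_j=(y_j;\beta_j)$ for $j\notin J$. Regard (1.3) as a function $F(y,p)$ of $y$ and of $p=(\tilde\mu,(\beta_j)_{j\notin J})$. Its domain is the convex set where $|y_j|\le2$, $|\beta_j-c_j^\dagger|\le\frac12$, and $\tilde\mu$ lies in a small ball about $\mu$. By (2.3), the first and second real derivatives of $F$ are bounded on this set by a constant that depends only on $\mu$.

At $y=0$, the matrix $Z$ is block diagonal with respect to $J$ and its complement. The row $\phi$ is then supported in $J$, while the columns of $\beta$ indexed by $J$ vanish. Hence $F(0,p)=0$ for all $p$, and therefore

$$
|F(y,p)-F(y^0,p^0)|\le C|y-y^0|+C|y^0|\,|p-p^0|.
$$

Take $p^0=(\mu,(c_j^\dagger)_{j\notin J})$. By (3.4), $|p-p^0|\le C\epsilon$. Then (3.7) gives $\|F_{\tilde\mu}(X)-\tilde q\|\le C\epsilon$, whatever the positions $x_j$. Adding $w$ completes the proof. ∎

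## 4. Nonlinear stability of breathers and multi-solitons

### 4.1. Symmetric norms

*Proof of Theorem 1.* Put $u_0=q+v$ and $\epsilon=\|v\|_{\rm op}+\|v\|_\omega^2\le\delta+\delta^2$.

*Step 1: the initial splitting.* By Proposition 2, the profile $q$ has discrete data $(\mu,\Psi^0,c)$ with bound $L$. By Lemma 1(c), $\|\mathcal K_{u_0}-\mathcal K_q\|_{\rm op}\le C\epsilon$. For small $\delta$, Lemma 2 provides discrete data $(\tilde\mu,\Psi,\tilde c)$ of $u_0$ with bound $2L$, within $C\epsilon$ of $(\mu,\Psi^0,c)$. Thus

$$
u_0=\Psi\tilde c+r_0,\qquad r_0=v+h_0,\qquad h_0=\Psi^0c-\Psi\tilde c,\qquad\|h_0\|\le C\epsilon.
$$

By (1.5),

$$
\|r_0\|_{\rm op}+\|r_0\|_\omega^2\le C\epsilon. \tag{4.1}
$$

*Step 2: transport.* By Proposition 1, $u(t)$ has discrete data $(\tilde\mu,U(t)\Psi,\tilde c)$ with the same bound $2L$. Moreover,

$$
u(t)=u_d(t)+U(t)r_0,\qquad u_d(t)=U(t)\Psi\tilde c.
$$

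The function $U(t)r_0$ has the same singular values as $r_0$. The function $u_d(t)$ has rank at most $N$, and $\|u_d(t)\|\le C$. Lemma 1(c) and (4.1) give

$$
\|\mathcal K_{u(t)}-\mathcal K_{u_d(t)}\|_{\rm op}+\|u(t)-u_d(t)\|_{\rm op}\le C\epsilon.
$$

*Step 3: comparison with the orbit.* Apply Lemma 2 again, now passing from $u(t)$ to $u_d(t)$. We obtain discrete data $(\mu',\Psi',c')$ of $u_d(t)$ within $C\epsilon$ of $(\tilde\mu,U(t)\Psi,\tilde c)$. The corresponding remainder is

$$
r'=U(t)\Psi\tilde c-\Psi'c',
$$

and it satisfies $\|r'\|\le C\epsilon$ in $L^2$, even though $\|r_0\|$ may be large. Proposition 3, applied to $u_d(t)$, gives $\tilde q(t)\in\mathcal O(\mu,c)$ with $\|u_d(t)-\tilde q(t)\|\le C\epsilon$. Therefore

$$
u(t)-\tilde q(t)=U(t)v+h(t),\qquad h(t)=u_d(t)-\tilde q(t)+U(t)h_0,
$$

with $\|h(t)\|\le C\epsilon$.

The values of $h(t)$ lie in the span of the $2N$ vectors $c_j$ and $\tilde c_j$. By (1.8), $\|h(t)\|_\Phi\le C\epsilon$ for every $\Phi$, with the same constant. Since $\|U(t)v\|_\Phi=\|v\|_\Phi$, this proves (1.6). ∎

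### 4.2. Sobolev norms

*Proof of Theorem 3.* The case $k=0$ follows from (1.5) and (1.6). We proceed by induction on $k$.

For every integer $m\ge0$,

$$
\|T(f,g)\psi\|_{H^m}\le C_m\|f\|_{H^m}\|g\|_{H^m}\|\psi\|_{H^m}.
$$

For $m=0$ this is Lemma 1(a). For $m\ge1$ it follows from the Leibniz rule and the embedding $H^1\subset L^\infty$. Consequently,

$$
A_k(u):=\mathcal K_u^ku=\partial_x^ku+R_k(u), \tag{4.2}
$$

where each term of $R_k(u)$ contains at most $k-1$ derivatives. The map $R_k:H^{k-1}\to L^2$ is Lipschitz on bounded sets, uniformly in $n$.

Define

$$
E_k(u)=A_k(u)-\sum_j\mu_j^k\,\Pi_j(u)u.
$$

By Proposition 2, $E_k$ vanishes on $\mathcal O$. By (4.2) and induction, $\mathcal O$ is then bounded in each $H^k$, with a bound depending only on $\mu$ and $k$. Lemmas 1(a) and 2 give

$$
\|\Pi_j(u)u-\Pi_j(q')q'\|\le C\|u-q'\|
$$

whenever $q'\in\mathcal O$ and $\|u-q'\|$ is small. It follows that $\|E_k(u_0)\|\le C\|v\|_{H^k}$.

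By Proposition 1, $E_k(u(t))=U(t)E_k(u_0)$. Hence

$$
\|A_k(u(t))-A_k(\tilde q(t))\|\le\|E_k(u_0)\|+C\|u(t)-\tilde q(t)\|\le C\|v\|_{H^k}.
$$

By the induction hypothesis, $u(t)$ stays in a bounded set of $H^{k-1}$. So (4.2) gives

$$
\|\partial_x^k(u(t)-\tilde q(t))\|\le C\|v\|_{H^k}+C\|u(t)-\tilde q(t)\|_{H^{k-1}}\le C\|v\|_{H^k}.\qquad∎
$$

## 5. Instability beyond the Matsaev norm

### 5.1. The phase left by fast modes

Let $q$ be a Schwartz function with values in $\mathbb C^m$. Let $\chi\in C_c^\infty(\mathbb R)$ be real, and put $\Theta(x)=\int_{-\infty}^x\chi^2dy$. Choose $\ell>0$ such that the support of $\chi$ lies in an interval of length $2\pi/\ell$, and set $\xi_j=\ell j$.

Let $\sigma=\sigma^{(k)}$ be finite, nonincreasing, positive sequences with

$$
\sum_j\frac{\sigma_j^2}{\xi_j}=1,\qquad\sigma_1^{(k)}\to0\quad\text{as }k\to\infty. \tag{5.1}
$$

Define $v^{(k)}$ by $v_j^{(k)}=\sigma_j\chi(x)e^{i\xi_jx}$. Parseval's identity on an interval of length $2\pi/\ell$ shows that $a\mapsto\sum_ja_j\chi e^{i\xi_jx}$ is bounded from $\ell^2$ to $L^2$. By (1.8),

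$$
\|v^{(k)}\|_\Phi\le C\,\Phi(\sigma^{(k)})\qquad\text{for every symmetric norm }\Phi. \tag{5.2}
$$

In this section, constants may depend on $q$, $\chi$, $\ell$ and the time interval, but not on $k$ or $j$.

**Proposition 4.** *Let $p^{(k)}(t)$ denote the first $m$ components of $S(t)(q,v^{(k)})$. Then, for every $t>0$,*

$$
p^{(k)}(t)\to S(t)\big(e^{i\Theta}q\big)\quad\text{in }L^2.
$$

*Proof.* We drop the index $k$, write the solution as $u(t)=(p(t),v(t))$, and work on an interval $[0,t_1]$.

*Step 1: uniform bounds.* By (5.1) and (5.2), the conserved norm $\|u(t)\|_\omega$ is bounded uniformly in $k$. Lemma 1(b) gives $\|T(u(t))\|_{\rm op}\le K$, with $K$ independent of $k$ and $t$. Hence, by Proposition 1, every Schwartz solution $f$ of (2.2) satisfies

$$
\|(\partial_x-i\xi)f(t)\|\le\|(\partial_x-i\xi)f(0)\|+2K\|f(0)\|,\qquad\xi\in\mathbb R.
$$

The continuity equation $\partial_t|f|^2+\partial_x\operatorname{Im}(\bar ff_x)=0$ also gives

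$$
\frac d{dt}\|(x-\xi t)f\|\le\|(\partial_x-i\xi)f\|.
$$

Apply these bounds to the components of $p$ with $\xi=0$, and to $v_j$ with $\xi=\xi_j$. Together with the Sobolev inequality for $e^{-i\xi_jx}v_j$, they yield

$$
\|p\|_{H^1}+\|xp\|\le C, \tag{5.3}
$$

$$
\|(\partial_x-i\xi_j)v_j\|+\|(x-\xi_jt)v_j\|+\|v_j\|_{L^\infty}\le C\sigma_j. \tag{5.4}
$$

*Step 2: compactness after a change of phase.* Put $e_j=\operatorname{Im}\big(\bar v_j(\partial_x-i\xi_j)v_j\big)$. Then $\partial_t|v_j|^2+\partial_x(\xi_j|v_j|^2+e_j)=0$. Define

$$
\theta(x,t)=\Theta(x)-\sum_j\frac1{\xi_j}\int_{-\infty}^x|v_j(y,t)|^2dy,\qquad e=\sum_j\frac{e_j}{\xi_j}.
$$

By (5.1) and (5.4),

$$
\theta(x,0)=0,\qquad\theta_t=|v|^2+e,\qquad\|\theta_x\|_{L^\infty}+\|e\|_{L^1}\le C.
$$

The function $g=e^{-i\theta}p$ satisfies $g(0)=q$ and

$$
g_t=ie^{-i\theta}\big(\tfrac12p_{xx}+|p|^2p-ep\big).
$$

The large potential $|v|^2$ has cancelled. Multiplication by $e^{-i\theta}$ is uniformly bounded on $H^1$, and hence on $H^{-1}$. Since $L^1\subset H^{-1}$, the derivative $g_t$ is bounded in $H^{-1}$.

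The function $g$ also obeys the bounds (5.3). It therefore stays in a fixed compact subset of $L^2$, and by interpolation it is equicontinuous in time. By the Arzelà–Ascoli theorem, a subsequence converges in $C([0,t_1],L^2)$ to a limit $g_\infty\in L^\infty_tH^1$ with $g_\infty(0)=q$.

*Step 3: the fast modes leave.* Fix $R>0$ and $t_0\in(0,t_1)$. For $t\in[t_0,t_1]$ we have

$$
\int_{-\infty}^R|v_j|^2dx\le C_{R,t_0}\frac{\sigma_j^2}{j^2}.
$$

If $\xi_jt_0\ge2R$, this follows from the weighted bound in (5.4). For the finitely many other $j$ it follows from $\|v_j\|\le C\sigma_j$. Summing over $j$, we get

$$
\int_{-\infty}^R|v|^2dx\le C_{R,t_0}\,\sigma_1^2\to0.
$$

Hence $\theta\to\Theta$ locally uniformly, and $|v|^2p\to0$ in $L^1_{\rm loc}$, on $\mathbb R\times(0,t_1]$. Along the subsequence, $p$ converges to $p_\infty=e^{i\Theta}g_\infty$ in $C([t_0,t_1],L^2)$ for every $t_0>0$.

We can now pass to the limit in $ip_t+\frac12p_{xx}+(|p|^2+|v|^2)p=0$. The limit $p_\infty$ solves (1.1) on $(0,t_1)$. It belongs to $C([0,t_1],L^2)\cap L^\infty_tH^1$, and $p_\infty(0)=e^{i\Theta}q$. Solutions in this class are unique, by Duhamel's formula and Gronwall's inequality. So $p_\infty(t)=S(t)(e^{i\Theta}q)$, and the whole sequence converges. ∎

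### 5.2. A strong chirp destroys the multi-soliton

We use the unitary Fourier transform.

**Lemma 4.** *Let $f\in L^2$ with $\|f\|=a>0$, and put $b=a^2/(8N)$. Suppose that*

$$
\|\hat f\|_{L^\infty}^2<\frac b{\pi(1+16a^4)}. \tag{5.5}
$$

*Then $\|S(t)f-\tilde q\|>a/(48N)$ for all $t\in\mathbb R$ and all $\tilde q\in\mathcal M_N$.*

*Proof.* Suppose that the conclusion fails for some $t$ and $\tilde q$. Then $a/2\le\|\tilde q\|\le2a$. By (2.5), $\mathcal K_{\tilde q}$ has an eigenvalue $z$ with $b\le\operatorname{Re}z\le2a^2$. By Lemma 1(a),

$$
\|\mathcal K_{S(t)f}-\mathcal K_{\tilde q}\|_{\rm op}\le3a\cdot\frac a{48N}=\frac b2.
$$

Proposition 1 then provides $\psi\in H^1$ with $\|\psi\|=1$ and $\|(\mathcal K_f-z)\psi\|\le b/2$.

Taking the real part of the inner product with $\psi$ and using (2.1), we find $|\langle f,\psi\rangle|^2\ge b$. On the other hand,

$$
\|(\partial_x-i\operatorname{Im}z)\psi\|\le\tfrac b2+a^2+2a^2\le4a^2.
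$$

The Cauchy–Schwarz inequality gives $\|\hat\psi\|_{L^1}^2\le\pi(1+16a^4)$. Since $|\langle f,\psi\rangle|\le\|\hat f\|_{L^\infty}\|\hat\psi\|_{L^1}$, this contradicts (5.5). ∎

*Proof of Theorem 2.* Choose a real $\chi\in C_c^\infty$ with $\chi^2=\tau(x+2R)$ on $[-R,R]$, and put $f=e^{i\Theta}q$. Then $\Theta''=\tau$ on $[-R,R]$. By van der Corput's lemma [18, Chapter VIII],

$$
\|\hat f\|_{L^\infty}\le C\tau^{-1/2}\big(\|q\|_{L^\infty}+\|q_x\|_{L^1}\big)+\|q\|_{L^1(|x|>R)},
$$

with an absolute constant $C$. Fix $R$ and $\tau$ so large that (5.5) holds with $a=\|q\|$. Then fix $\ell$ as in Section 5.1.

By the assumption on $\Phi$, there are finite nonincreasing sequences $\sigma^{(k)}$ with $\sum_j\sigma_j^2/j=\ell$ and $\Phi(\sigma^{(k)})\to0$. Since $\sigma_1\le\Phi(\sigma)$, they satisfy (5.1). By (5.2), $\|v^{(k)}\|_\Phi\to0$.

The norm $\|v^{(k)}(t)\|_{\rm op}$ is conserved, so Proposition 4 gives

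$$
\big\|S(t)(q,v^{(k)})-S(t)f\big\|_{\rm op}\to0\qquad\text{for every }t>0.
$$

For $\tilde q\in\mathcal M_N$, the difference $S(t)f-\tilde q$ has rank at most $2N$. By Lemma 4, its operator norm is at least $a/(48N\sqrt{2N})$. This proves (1.7).

For the operator norm, take $\sigma_j^2=\ell\big/\sum_{i\le k}i^{-1}$ for $1\le j\le k$. Then $\|v^{(k)}\|_{\rm op}\le C(\ln k)^{-1/2}$ by (5.2). ∎

## References

[1] N. Akhmediev, W. Królikowski and A. W. Snyder, *Partially coherent solitons of variable shape*, Phys. Rev. Lett. 81 (1998), 4632–4635.

[2] T. Cazenave, *Semilinear Schrödinger Equations*, AMS, 2003.

[3] A. Contreras and D. E. Pelinovsky, *Stability of multi-solitons in the cubic NLS equation*, J. Hyperbolic Differ. Equ. 11 (2014), 329–353.

[4] P. Gérard and E. Lenzmann, *The Calogero–Moser derivative nonlinear Schrödinger equation*, Comm. Pure Appl. Math. 77 (2024), 4008–4062.

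[5] I. C. Gohberg and M. G. Krein, *Theory and Applications of Volterra Operators in Hilbert Space*, AMS, 1970.

[6] S. Hadama and A. Rout, *Applications of renormalisation to orthonormal Strichartz estimates and the NLS system on the circle*, arXiv:2604.00252.

[7] Y. Huang, L. Ling and H. Su, *Asymptotic stability of multi-solitons for coupled nonlinear Schrödinger equations via the $\bar\partial$-method*, arXiv:2609.16480.

[8] H. Koch and D. Tataru, *Multisolitons for the cubic NLS in 1-d and their stability*, Publ. Math. Inst. Hautes Études Sci. 139 (2024).

[9] B. Konopelchenko, J. Sidorenko and W. Strampp, *(1+1)-dimensional integrable systems as symmetry constraints of (2+1)-dimensional systems*, Phys. Lett. A 157 (1991), 17–21.

[10] M. Lewin and J. Sabin, *The Hartree equation for infinitely many particles I. Well-posedness theory*, Comm. Math. Phys. 334 (2015), 117–170.

[11] L. Ling, D. E. Pelinovsky and H. Su, *Stability analysis of breathers for coupled nonlinear Schrödinger equations*, arXiv:2411.08787.

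[12] L. Ling and H. Su, *Nonlinear stability of vector multi-solitons in coupled NLS and modified KdV equations*, arXiv:2510.12129.

[13] S. V. Manakov, *On the theory of two-dimensional stationary self-focusing of electromagnetic waves*, Soviet Phys. JETP 38 (1974), 248–253.

[14] V. I. Matsaev, *On a class of completely continuous operators*, Dokl. Akad. Nauk SSSR 139 (1961), 548–551.

[15] P. D. Miller, *Vector nonlinear Schrödinger hierarchies as approximate Kadomtsev–Petviashvili hierarchies*, Physica D 101 (1997), 17–26.

[16] T. Mizumachi and D. Pelinovsky, *Bäcklund transformation and $L^2$-stability of NLS solitons*, Int. Math. Res. Not. (2012), 2034–2067.

[17] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., AMS, 2005.

[18] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[19] Y. Tsutsumi, *$L^2$-solutions for nonlinear Schrödinger equations and nonlinear groups*, Funkcial. Ekvac. 30 (1987), 115–125.
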